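\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\curr}[1]{[\![{#1}]\!]}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Fill}{Fill}

\title[Coefficient groups of nonbranched transport]{A classification of all coefficient groups of nonbranched optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all normed Abelian groups of coefficients for which optimal transport does not branch, which solves a problem left open by Petrache and Z\"ust. The complete ones are exactly the $\ell_1$-sums $L^1(\mu_0;\R)\oplus_1L^1(\mu_1;\Z)\oplus_1L^1(\mu_2;\Z_2)$, and the general ones are the subgroups of these sums that are closed under pointwise medians. Nonbranching can be tested on four coefficients, but not on three, and this test already implies the existence of optimal plans. The proof rests on a classification of all complete normed Abelian groups that are median metric spaces. We also characterize the groups for which the transport problem can be calibrated by maps into trees.
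\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic setting and motivation}
In the Monge-Kantorovich problem nothing is lost by sending mass directly from sources to sinks. In the models of Gilbert \cite{gilbert} and Xia \cite{xia}, and in multi-material transport \cite{mmt}, it can be cheaper to merge shipments at additional junctions. Petrache and Z\"ust \cite{PZ} studied this difference as a property of the group in which the transported quantities take their values. Our aim is to find all groups for which junctions are never needed.

\medskip

\noindent Throughout, $G$ is a \textbf{normed Abelian group}: it carries a function $|\cdot|:G\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $|-g|=|g|$ and $|g+h|\le|g|+|h|$. Its completion for the metric $|g-h|$ is denoted by $\overline G$. We write $A\oplus_1B$ for the direct sum with the norm $|a|+|b|$, and $\cong$ for isometric isomorphism.

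\begin{definition}[Transport plans]
Let $X=\{x_1,\dots,x_n\}$ be a finite metric space. A formal sum $R=\sum_ig_i\curr{x_i}$ with $g_i\in G$ is a \textbf{balanced chain} if $\sum_ig_i=0$. A \textbf{plan} for $g_1,\dots,g_n$ is a matrix $(g_{ij})$ over $G$ with $g_{ij}=-g_{ji}$, $g_{ii}=0$ and $\sum_jg_{ij}=g_i$. We put
\[
OT_X(R):=\inf\sum_{i<j}|g_{ij}|\,d(x_i,x_j)\ ,
\]
with the infimum over all plans. If it is attained for all $X$ and $R$, then $G$ has \textbf{optimal transport plans}.
\end{definition}

\subsection{Nonbranching plans and median groups}
The following notion is \cite[Definition~1.3]{PZ}.

\begin{definition}[Nonbranching optimal transport plans]\label{nb_def}
The group $G$ has \textbf{nonbranching optimal transport plans} if it has optimal transport plans and, for every $n$, all $g_1,\dots,g_n\in G$ with sum zero admit a plan such that
\begin{equation}\tag{NBP}\label{nbp}
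|g_i|=\sum_{j=1}^n|g_{ij}|\qquad\text{for }i=1,\dots,n\ .
\end{equation}
\end{definition}

\noindent By \cite[Theorem~1.7]{PZ}, this says that in every geodesic space a balanced chain has a mass minimizing filling carried by geodesics between its own points. If all nonzero distances in $X$ equal $2$, then the cost of a plan is
\begin{equation}\label{equilateral}
\sum_{i,j}|g_{ij}|\ge\sum_i|g_i|\ ,
\end{equation}
and \eqref{nbp} is the case of equality. We will relate this condition to the metric geometry of $G$ itself. For $a,b\in G$ let
\[
[a,b]:=\{x\in G\ |\ |a-x|+|x-b|=|a-b|\}\ .
\]

\begin{definition}[Median groups]
We call $G$ \textbf{median} if for all $a,b,c\in G$ the set $[a,b]\cap[b,c]\cap[a,c]$ consists of exactly one point $m(a,b,c)$. A \textbf{median subgroup} is a subgroup that is stable under $m$.
\end{definition}

\begin{example}\label{model_ex}
Let $K$ be $\R$ or $\Z$ with the absolute value, $\Z_2$ with $|1|=1$, or $\Z_4$ with $|\pm1|=1$ and $|2|=2$. These groups are median. For a measure $\mu$, not necessarily $\sigma$-finite and possibly zero, let $L^1(\mu;K)$ be the complete group of classes of measurable $K$-valued functions with finite norm $\int|g|\,d\mu$. In it, $x\in[a,b]$ holds if and only if it holds almost everywhere. Hence these groups and their finite $\ell_1$-sums are median, and $m$ is computed pointwise.
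\end{example}

\subsection{Main results}
In \cite[Theorem~1.8]{PZ} the nonbranching property is analyzed for finitely generated groups and for finite dimensional normed spaces, and the general classification is left open. Our main theorem provides it, with no assumption on $G$.

\begin{theorem}[Classification of nonbranching groups]\label{main_thm}
For a normed Abelian group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ has nonbranching optimal transport plans.
\item Any four elements of $G$ with sum zero admit a plan satisfying \eqref{nbp}.
\item $G$ is median and has no element of order $4$.
\item For some measures $\mu_0,\mu_1,\mu_2$, the group $G$ is isometrically isomorphic to a median subgroup of
\begin{equation}\label{model}
L^1(\mu_0;\R)\oplus_1L^1(\mu_1;\Z)\oplus_1L^1(\mu_2;\Z_2)\ .
\end{equation}
\end{enumerate}
The subgroup in $(4)$ can be chosen dense. In particular, the complete groups with nonbranching optimal transport plans are exactly the groups \eqref{model}.
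\end{theorem}

\noindent Since (2) does not mention optimal plans, the existence requirement in Definition~\ref{nb_def} is redundant. The number four is optimal, because $\Z_4$ satisfies \eqref{nbp} for all triples with sum zero but not for $1,1,1,1$.

\medskip

\noindent The summands in \eqref{model} are determined by the normed group. The first is the largest divisible subgroup and the third is the torsion subgroup. The second consists of all $g$ with $|g\pm h|=|g|+|h|$ for every $h$ in the other two. Incomplete examples include all subgroups of $\R$, all rings of sets with a strictly positive, finite, finitely additive measure, and $\{f\in C[0,1]\ |\ f(0)=-f(1)\}$ with the $L^1$-norm. For the classes discussed in \cite{PZ} we obtain the following.

\begin{corollary}\label{special_cor}
Let $G$ be a normed Abelian group.
\begin{enumerate}
\item If $G$ is finitely generated, then it has nonbranching optimal transport plans if and only if it is a finite $\ell_1$-sum of subgroups of $\R$ and of rescaled copies of $\Z_2$.
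\item If $G$ is a real Banach space, then it has nonbranching optimal transport plans if and only if it is linearly isometric to some $L^1(\mu;\R)$.
\end{enumerate}
\end{corollary}

\noindent For complete $G$, part (1) gives the weighted groups $\Z^k\times\Z_2^l$ of \cite[Theorem~1.8(1)]{PZ}. Some such hypothesis is needed in that statement, as $\Z+\sqrt2\,\Z\subset\R$ shows. Apart from the existence of optimal plans, part (2) is classical in another language. In Banach spaces, decompositions as in \eqref{nbp} are dual to intersection properties of balls, and the characterization of $L^1$ by four vectors goes back to Lindenstrauss \cite{lindenstrauss} and Lima \cite{lima}. Their methods rely on linear duality, which is not available for general groups. We use instead the following structure theorem.

\begin{theorem}[Classification of median groups]\label{median_thm}
A complete normed Abelian group $G$ is median if and only if there are measures $\mu_0,\dots,\mu_3$ with
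\[
G\cong L^1(\mu_0;\R)\oplus_1L^1(\mu_1;\Z)\oplus_1L^1(\mu_2;\Z_2)\oplus_1L^1(\mu_3;\Z_4)\ .
\]
\end{theorem}

\noindent The groups with collinear zero-mean triples of \cite[Proposition~1.10]{PZ} are median, and $\Z_4$ already occurs among them. Median normed vector spaces are treated by Verheul \cite{verheul}, and groups with an invariant median operation were studied algebraically by Kolibiar \cite{kolibiar} and Basarab \cite{basarab}. Our proof adapts two ideas from lattice-ordered groups: the representation by totally ordered groups, see \cite{bkw}, and Iwasawa's splitting into a singular and a divisible part \cite{iwasawa}.

\medskip

\noindent Finally, one may ask only that junctions never lower the infimal cost, whether or not it is attained. This property turns out to be equivalent to the existence of \textbf{calibrations}. For a map $f$ from $X$ to a finite geodesic tree $T$, the unique filling of $f_\#R$ in $T$ has mass
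\begin{equation}\label{treefill}
\Fill_T(f_\#R):=\int_T\biggl|\sum_{i\,:\,f(x_i)\in T_t}g_i\biggr|\,d\mathcal H^1(t)\ ,
\end{equation}
where, for $t$ not a vertex, $T_t$ is either component of $T\setminus\{t\}$.

\begin{theorem}[Calibrations]\label{calib_thm}
For a normed Abelian group $G$ the following are equivalent:
\begin{enumerate}
\item $OT_Y(R)=OT_X(R)$ for all finite metric spaces $X\subset Y$ and all balanced chains $R$ on $X$.
\item If $X$ consists of four points at mutual distance $2$, then $OT_X(R)=\sum_i|g_i|$ for all balanced chains $R$ on $X$.
\item $\overline G$ is isometrically isomorphic to a group of the form \eqref{model}.
\item For every balanced chain $R$ on a finite metric space $X$,
\[
OT_X(R)=\max\sum_{\alpha=1}^r\Fill_{T_\alpha}(f_{\alpha\#}\pi_\alpha R)\ .
\]
The maximum is over all finite splittings $\overline G=G_1\oplus_1\dots\oplus_1G_r$, with projections $\pi_\alpha$, and all $1$-Lipschitz maps $f_\alpha$ from $X$ to finite geodesic trees $T_\alpha$.
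\end{enumerate}
\end{theorem}

\noindent This extends \cite[Proposition~1.11]{PZ}, which concerns $\R^k\times\Z^l\times\Z_2^m$, and turns the partial converse \cite[Lemma~5.1]{PZ} into an equivalence. For complete groups all the conditions in Theorems~\ref{main_thm} and~\ref{calib_thm} agree. In general they differ: the subgroup $\{(a+b\sqrt2,a-b\sqrt2)\ |\ a,b\in\mathbb Q\}$ of $\R\oplus_1\R$ is dense but not median.

\section{Proof of Theorem~\ref{median_thm}}

\subsection{Parts and orthogonality}
In this section $G$ is median. A subset is convex if it contains $[a,b]$ whenever it contains $a$ and $b$, and a \textbf{halfspace} is a convex set with convex complement. Thus a halfspace contains $m(a,b,c)$ exactly when it contains at least two of $a,b,c$. We use two standard facts about median metric spaces, see \cite[\S5]{nica} and \cite[\S2]{roller}:
\begin{itemize}
\item The median is $1$-Lipschitz in each variable, and the completion is again median.
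\item Any two distinct points are separated by a halfspace.
\end{itemize}
Since translations and $g\mapsto-g$ are isometries,
\begin{equation}\label{invariance}
m(z+a,z+b,z+c)=z+m(a,b,c)\ ,\qquad m(-a,-b,-c)=-m(a,b,c)\ .
\end{equation}
Put $a\sqcap b:=m(0,a,b)$. We call $u$ a \textbf{part} of $g$, written $u\preceq g$, if $u\sqcap g=u$. We call $a$ and $b$ \textbf{orthogonal}, written $a\perp b$, if $a\sqcap b=a\sqcap(-b)=0$. In terms of the norm,
\[
u\preceq g\iff|u|+|g-u|=|g|\ ,\qquad a\sqcap b=0\iff|a-b|=|a|+|b|\ .
\]

\noindent Let $A(g)$ be the set of halfspaces that separate $g$ from $0$. The map $A$ is injective, $A(0)=\emptyset$, and $A(m(a,b,c))$ consists of the members of at least two of $A(a),A(b),A(c)$. Consequently $\preceq$ is a partial order, corresponding to inclusion, and $a\sqcap b$ is the infimum of $a$ and $b$. Together with \eqref{invariance} this gives
\begin{gather}
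u\preceq g\iff-u\preceq-g\iff g-u\preceq g\iff u\sqcap(u-g)=0\ ,\label{parts}\\
(a-p)\sqcap(b-p)=0\qquad\text{for }p=m(a,b,c)\ .\label{legs}
\end{gather}
These rules do not involve the norm. They hold in any Abelian group with an operation $m$ that satisfies \eqref{invariance} and admits a set-valued map $A$ with the three properties above.

\subsection{Elementary quotients}
An \textbf{elementary group} is $\Z_2$ or $\Z_4$ with the median of Example~\ref{model_ex}, or a totally ordered Abelian group in which $m$ selects the middle one of three elements.

\medskip

\noindent Fix a halfspace $H\subset G$ with indicator function $h$, and put
\[
N:=\{g\in G\ |\ H+g=H\}\ ,\qquad\Lambda:=G/N\ .
\]
The sets $A_H(g):=\{z\in G\ |\ h(z+g)\ne h(z)\}$ satisfy $A_H(a)=A_H(b)$ if and only if $a-b\in N$. Moreover $A_H(m(a,b,c))$ consists of the members of at least two of $A_H(a),A_H(b),A_H(c)$. Hence $m$ descends to $\Lambda$, and the rules above hold in $\Lambda$.

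\begin{lemma}\label{prime_lem}
If $a,b\in\Lambda$ are orthogonal, then $a=0$ or $b=0$.
\end{lemma}

\begin{proof}
We first find orthogonal representatives in $G$. Start with any representatives $a,b$ and subtract $a\sqcap b\in N$ from both. By \eqref{legs} we now have $a\sqcap b=0$. Let $w:=a\sqcap(-b)\in N$. Then $a-w\preceq a$ and $b+w\preceq b$, so $(a-w)\sqcap(b+w)=0$. Also $(a-w)\sqcap(-b-w)=0$ by \eqref{legs}. We may thus assume that $a\perp b$ in $G$.

\medskip

\noindent Suppose that $a\notin N$. Translating $H$ does not change $N$, so we may assume $h(0)\ne h(a)$. If $v\perp b$ and $z\in G$, then $z\in[z+v,z+b]$, and therefore
\[
h(z)\ne h(z+v)\quad\Longrightarrow\quad h(z+b)=h(z)\ .
\]
For $u\preceq a$, both $-u$ and $a-u$ are orthogonal to $b$, and $h(u)$ differs from $h(0)$ or from $h(a)$. Hence $h(u+b)=h(u)$ for all $u\preceq a$. In particular $h(b)\ne h(a+b)$. Now let $z\in G$ be arbitrary and put $u:=m(0,a,z)\preceq a$, so that $u+b=m(b,a+b,z+b)$. The majority rule for $H$ gives
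\[
h(z)=h(u)=h(u+b)=h(z+b)\ .
\]
Thus $b\in N$.
\end{proof}

\begin{proposition}\label{elementary_prop}
The group $\Lambda$, with its operation $m$, is elementary.
\end{proposition}

\begin{proof}
We use Lemma~\ref{prime_lem} throughout.

\medskip

\noindent\textbf{Case 1: $\Lambda$ has no element of order $2$.} The element $a\sqcap(-a)$ equals its own negative, so it vanishes for every $a$. It follows that $a\sqcap b$ and $a\sqcap(-b)$ are always orthogonal, and so one of them is zero.

\medskip

\noindent We may assume that there is some $c\ne0$. Put $P:=\{a\in\Lambda\ |\ a\sqcap c\ne0\}$, so that $\Lambda\setminus\{0\}=P\cup(-P)$. Let $a,b\in P$. The nonzero elements $a':=a\sqcap c$ and $b':=b\sqcap c$ satisfy $a'\sqcap(-b')\preceq c\sqcap(-c)=0$, whence $a'\sqcap b'\ne0$. Thus $a\sqcap b\ne0$, and therefore
\[
m(-b,0,a)=a\sqcap(-b)=0\ .
\]
This excludes $b=-a$. By \eqref{parts} it also gives $a\preceq a+b$, so $a+b\in P$. Hence $P$ is the set of positive elements of a total group order. By the last display and \eqref{invariance}, $m$ selects the middle element.

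\medskip

\noindent\textbf{Case 2: $\Lambda$ has an element $t$ of order $2$.} We first note that the median of any triple is one of its members. Otherwise \eqref{legs} yields nonzero $a,b,c$ with $a\sqcap b=a\sqcap c=b\sqcap c=0$. Then $a\sqcap(-b)$ is nonzero and orthogonal to $c$, which is impossible. In particular $u\sqcap v\in\{0,u,v\}$ for all $u,v$.

\medskip

\noindent Let $u\notin\{0,t\}$. Since $t=-t$, the equation $u\sqcap t=0$ would give $t\perp u$, and by \eqref{parts} the equation $u\sqcap t=t$ would give $t\perp t-u$. Hence $u\preceq t$. So $t$ is the greatest element of $\Lambda$, and thus the only one of order $2$. The elements $u\sqcap(-u)\preceq u$ and $m(u,-u,t)\succeq u$ equal their own negatives, so they are $0$ and $t$ respectively. This means that
\begin{equation}\label{complement}
A_H(-u)=A_H(t)\setminus A_H(u)\ .
\end{equation}
Negation preserves $\preceq$ while complementation reverses inclusion. Therefore two comparable elements outside $\{0,t\}$ are equal. Any $v\notin\{0,t\}$ fails to be orthogonal to $u$, so it is comparable with $u$ or $-u$. We conclude that either $\Lambda=\{0,t\}$, or $\Lambda=\{0,u,t,-u\}$ is cyclic of order $4$. In the latter case \eqref{complement} shows that $m$ is the median of $\Z_4$.
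\end{proof}

\noindent We call the quotient maps $\chi:G\to\Lambda$, for all choices of $H$, the \textbf{characters} of $G$. They separate points because halfspaces do. Hence an equation built from $+$, $-$ and $m$ holds in $G$ if and only if it holds after applying every character. This covers the relations $\preceq$ and $\perp$. In particular,
\begin{equation}\label{disjoint}
a\perp b\iff\text{for each character }\chi,\ \chi(a)=0\text{ or }\chi(b)=0\ .
\end{equation}
It also follows that every nonzero element of $G$ has order $2$, $4$ or $\infty$.

\begin{lemma}\label{basic_lem}
In a median group $G$ the following hold:
\begin{enumerate}
\item For $E\subset G$, the set $E^\perp$ of elements orthogonal to all of $E$ is a closed subgroup containing all parts of its elements. If $a_1,\dots,a_n$ are pairwise orthogonal and $k_i\in\Z$, then $|\sum_ik_ia_i|=\sum_i|k_ia_i|$.
\item The element $\rho(g):=g-(g\sqcap4g)$ is a part of $g$, and $4\rho(g)=0$. If $\rho(g)=0$, and in particular if $g\in4G$, then $|kg|=k|g|$ for all $k\in\mathbb N$.
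\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{disjoint} and from the fact that $a\perp b$ means $|a\pm b|=|a|+|b|$. For (2), note that $\chi(\rho(g))$ equals $0$ if the target of $\chi$ is ordered, and equals $\chi(g)$ if the target is $\Z_2$ or $\Z_4$. Thus $\rho(g)\preceq g$ and $4\rho(g)=\rho(4g)=0$. If $\rho(g)=0$, then only characters with ordered target can be nonzero on $g$. Hence $g\preceq(k+1)g$, that is $|(k+1)g|=|g|+|kg|$, for all $k\ge0$.
\end{proof}

\subsection{The singular summand}
For the rest of this section $G$ is also complete.

\begin{lemma}\label{max_lem}
Every nonempty closed bounded set $C\subset G$ has a $\preceq$-maximal element. If $S\subset G$ is closed, $0\in S$ and $S+S\subset S$, then every $g\in G$ has a part $s\in S$ such that $g-s$ has no nonzero part in $S$.
\end{lemma}

\begin{proof}
For $u\preceq v$ we have $|v-u|=|v|-|u|$. A nonempty totally ordered subset of $C$ is therefore a Cauchy net, and its limit is an upper bound in $C$. Zorn's lemma gives the first claim. For the second let $s$ be maximal in $S\cap[0,g]$. If $u\in S$ is a part of $g-s$, then $|g|=|s|+|u|+|g-s-u|$. Hence $s\preceq s+u\preceq g$, and $u=0$.
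\end{proof}

\noindent Call $e\in G$ \textbf{singular} if $u\perp e-u$ for all $u\preceq e$. By \eqref{disjoint}, the parts of a singular element $e$ are exactly the $u$ with $\chi(u)\in\{0,\chi(e)\}$ for all $\chi$. Thus $u\mapsto\{\chi\ |\ \chi(u)\ne0\}$ identifies $[0,e]$ with a Boolean algebra of sets. Intersection corresponds to $\sqcap$, the complement of $u$ is $e-u$, and disjoint union corresponds to the sum of orthogonal elements. The norm is a finitely additive measure on this algebra.

\medskip

\noindent Each part of $e$ is singular, and its order is at most that of $e$. We call a singular element $e\ne0$ \textbf{homogeneous} if all its nonzero parts have the same order. Every nonzero singular element has a homogeneous part, namely any nonzero part of least order.

\begin{proposition}\label{singular_prop}
There is a splitting $G=D\oplus_1S$ such that
\begin{equation}\label{singularpart}
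S\cong L^1(\mu_1;\Z)\oplus_1L^1(\mu_2;\Z_2)\oplus_1L^1(\mu_3;\Z_4)\ ,
\end{equation}
and $D$ is a closed subgroup that contains all parts of its elements and no nonzero singular element.
\end{proposition}

\begin{proof}
Let $E$ be a maximal set of pairwise orthogonal homogeneous elements, and let $D:=E^\perp$. By maximality and Lemma~\ref{basic_lem}(1), $D$ has the stated properties.

\medskip

\noindent For $e\in E$ let $K_e$ be $\Z$, $\Z_2$ or $\Z_4$ according to the order of $e$. We claim that
\begin{equation}\label{multiples}
|ku|=|k|_{K_e}|u|\qquad\text{for all }u\preceq e\text{ and }k\in K_e\ .
\end{equation}
This is clear for $\Z_2$. For $\Z_4$, the part $u\sqcap(-u)$ of $e$ is annihilated by $2$, so it is zero, which means $|2u|=2|u|$. For $\Z$, the part $\rho(u)$ of $e$ is annihilated by $4$, so it is zero and Lemma~\ref{basic_lem}(2) applies.

\medskip

\noindent Identify $[0,e]$ with the algebra of clopen subsets of its Stone space $\Omega_e$. By compactness and Carath\'eodory's theorem, the norm extends to a finite measure $\nu_e$ on the generated $\sigma$-algebra. A locally constant function $\Omega_e\to K_e$ has the form $\sum_ik_i\mathbf 1_{u_i}$ with finitely many disjoint $u_i$, and we send it to $\sum_ik_iu_i\in G$. Passing to common refinements shows that this is a well-defined homomorphism. It is isometric by \eqref{multiples} and Lemma~\ref{basic_lem}(1), and its domain is dense in $L^1(\nu_e;K_e)$. The images for different $e\in E$ are orthogonal.

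\medskip

\noindent Let $\mu_1,\mu_2,\mu_3$ be the direct sums of the measures $\nu_e$ with $K_e=\Z,\Z_2,\Z_4$ respectively. Adding the above maps and extending by continuity, we obtain \eqref{singularpart} for the closed subgroup $S$ generated by the parts of the elements of $E$. By Lemma~\ref{basic_lem}(1) we have $S\subset D^\perp$, so the sum of $D$ and $S$ is an $\ell_1$-sum.

\medskip

\noindent Given $g\in G$, choose $s\in S$ as in Lemma~\ref{max_lem}. For $e\in E$, the elements $(g-s)\sqcap(\pm e)$ are parts of $g-s$ that lie in $S$, so they vanish. Hence $g-s\in D$.
\end{proof}

\subsection{The divisible summand}
We will use Kakutani's theorem \cite{kakutani}: a real Banach lattice whose norm is additive on the positive cone is linearly isometric to some $L^1(\mu;\R)$.

\begin{proposition}\label{divisible_prop}
There is a measure $\mu_0$ with $D\cong L^1(\mu_0;\R)$.
\end{proposition}

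\begin{proof}
\textbf{Linear structure.} Let $g\in D$. By Lemma~\ref{max_lem} the set
\[
C:=\{v\in G\ |\ 2|v|+|g-2v|=|g|\}\ni0
\]
has a maximal element $v$. Both $v$ and $r:=g-2v$ are parts of $g$, so they lie in $D$. Let $u\preceq r$ and put $w:=u\sqcap(r-u)$. Then
\[
|g|=2|v|+2|w|+|u-w|+|r-u-w|\ge2|v+w|+|g-2(v+w)|\ge|g|\ .
\]
Hence $v\preceq v+w\in C$, and so $w=0$. Since also $u\sqcap(u-r)=0$ by \eqref{parts}, we get $u\perp r-u$. Thus $r$ is singular, which forces $r=0$.

\medskip

\noindent We have shown that $D=2D=4D$. So the characters with target $\Z_2$ or $\Z_4$ vanish on $D$, and we disregard them below. By Lemma~\ref{basic_lem}(2), $|kg|=k|g|$ for $g\in D$ and $k\in\mathbb N$. Multiplication by a dyadic rational $\lambda$ is therefore well defined on $D$, with $|\lambda g|=|\lambda||g|$. By completeness it extends to real $\lambda$, and $D$ becomes a Banach space.

\medskip

\noindent\textbf{Lattice structure.} Let $P\subset D$ be maximal under inclusion with the property that $a\sqcap(-b)=0$, or equivalently $|a+b|=|a|+|b|$, for all $a,b\in P$. By maximality $P$ is closed. The property says that no character takes both a positive and a negative value on $P$. After reversing the order of some targets, maximality gives
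\[
P=\{g\in D\ |\ \chi(g)\ge0\text{ for all }\chi\}\ .
\]
Thus $P$ is stable under sums, halving and taking parts. It is a closed convex cone with $P\cap(-P)=\{0\}$, and we order $D$ by it.

\medskip

\noindent Let $g\in D$. By Lemma~\ref{max_lem} there is a part $p\in P$ of $g$ such that $g-p$ has no nonzero part in $P$. Put $q:=p-g$. For $a\in P$, the element $a\sqcap(-q)$ is a part of $g-p$ lying in $P$, so it is zero. Also $q\sqcap(-q)=0$. Hence $q\in P$ by maximality. Moreover $p\sqcap q=0$ by \eqref{parts}, so $\chi(p)=\max\{\chi(g),0\}$ for all $\chi$. Therefore $p$ is the supremum of $g$ and $0$, and $D$ is a vector lattice.

\medskip

\noindent The modulus $p+q$ of $g$ has norm $|p|+|q|=|g|$, and the norm is additive, hence monotone, on $P$. So $D$ is a Banach lattice to which Kakutani's theorem applies.
\end{proof}

\noindent Example~\ref{model_ex} and Propositions~\ref{singular_prop} and~\ref{divisible_prop} prove Theorem~\ref{median_thm}.

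\section{Proof of Theorem~\ref{main_thm} and of Corollary~\ref{special_cor}}

\subsection{From four coefficients to medians}
We work with an approximate hypothesis, which will also serve for Theorem~\ref{calib_thm}. Say that $G$ has the \textbf{four point property} if for every $\epsilon>0$, any $g_1,\dots,g_4\in G$ with sum zero admit a plan with
\begin{equation}\label{approx}
2\sum_{i<j}|g_{ij}|\le\sum_i|g_i|+\epsilon\ .
\end{equation}
An \textbf{$\epsilon$-median} of $a_1,a_2,a_3\in G$ is a point $p$ such that $|a_i-p|+|p-a_j|\le|a_i-a_j|+\epsilon$ whenever $i\ne j$.

\begin{lemma}\label{four_lem}
Let $G$ have the four point property, and let $\epsilon>0$.
\begin{enumerate}
\item If $g_1+g_2+g_3+g_4=0$, then Hlawka's inequality holds:
\[
|g_1+g_2|+|g_1+g_3|+|g_1+g_4|\le|g_1|+|g_2|+|g_3|+|g_4|\ .
\]
\item Every triple has an $\epsilon$-median. Under condition $(2)$ of Theorem~\ref{main_thm} it has a $0$-median.
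\item Any two $\epsilon$-medians of a triple are at distance at most $10\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): For any plan, $g_1+g_2=g_{13}+g_{14}+g_{23}+g_{24}$, and similarly for the other two sums. Each pair $\{i,j\}$ occurs in two of these three identities. So the left side is at most $2\sum_{i<j}|g_{ij}|$, and we let $\epsilon\to0$ in \eqref{approx}.

\medskip

\noindent(2): Take a plan as in \eqref{approx} for $a_2-a_1$, $a_3-a_2$, $a_1-a_3$, $0$, and put $p:=a_1+g_{13}$. Then $a_2-p=g_{12}+g_{14}$ and $p-a_3=g_{32}+g_{34}$, so that
\[
2\sum_{i=1}^3|a_i-p|\le2\sum_{1\le i<j\le4}|g_{ij}|\le\sum_{1\le i<j\le3}|a_i-a_j|+\epsilon\ .
\]
The three nonnegative numbers $|a_i-p|+|p-a_j|-|a_i-a_j|$ thus have sum at most $\epsilon$. A plan satisfying \eqref{nbp} gives the same with $\epsilon=0$.

\medskip

\noindent(3): Let $p,q$ be $\epsilon$-medians of $a_1,a_2,a_3$. After a translation, $0$ is an $\epsilon$-median of $a_1,p,q$. For $j=2,3$ we have
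\[
|p|+|a_j-p|\le|a_1-p|-|a_1|+|a_j-p|+\epsilon\le|a_1-a_j|-|a_1|+2\epsilon\le|a_j|+2\epsilon\ ,
\]
and likewise for $q$. Applying (1) to $p$, $a_j-p$, $-q$, $q-a_j$ gives
\[
|p-q|+|p+q-a_j|\le|a_j|+4\epsilon\ .
\]
Summing over $j=2,3$ and using the triangle inequality,
\begin{equation}\label{firstbound}
2|p-q|+|a_2-a_3|\le|a_2|+|a_3|+8\epsilon\ .
\end{equation}
On the other hand $|a_2|+|a_3|\le2|p|+|a_2-a_3|+\epsilon$, and likewise for $q$. Averaging these two bounds and using $|p|+|q|\le|p-q|+\epsilon$, we get
\[
|a_2|+|a_3|\le|p-q|+|a_2-a_3|+2\epsilon\ .
\]
With \eqref{firstbound} this yields $|p-q|\le10\epsilon$.
\end{proof}

\begin{proposition}\label{four_prop}
Suppose that $G$ satisfies condition $(2)$ of Theorem~\ref{main_thm}, or that $G$ is complete and has the four point property. Then $G$ is median and has no element of order $4$.
\end{proposition}

\begin{proof}
In the first case medians exist by Lemma~\ref{four_lem}(2). In the second, a sequence of $\frac1k$-medians is Cauchy by Lemma~\ref{four_lem}(3), and its limit is a median. In both cases uniqueness follows from Lemma~\ref{four_lem}(3).

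\medskip

\noindent Suppose that $4g=0$. The element $t:=m(0,g,-g)$ satisfies $t=-t$. For $a:=g-t$ we thus have $2a=2g$ and $|2a|=|g-t|+|t+g|=2|a|$. Lemma~\ref{four_lem}(1), applied to $a,a,a,a$, gives $6|a|\le4|a|$. Hence $a=0$ and $2g=0$.
\end{proof}

\subsection{Optimal plans in median subgroups}
A median subgroup need not be closed, so optimal plans cannot be found by taking limits. We show instead that they are given by a finite formula in $+$, $-$ and $m$. The next lemma combines the two point argument behind max-min representations of piecewise linear functions \cite{ovchinnikov} with the majority argument of Baker and Pixley \cite{bakerpixley}.

\begin{lemma}\label{odd_lem}
Let $\ell_1,\dots,\ell_k$ be linear forms on a finite dimensional real vector space $V$. Let $f:V\to\R$ be continuous and odd, with $f(x)\in\{\ell_1(x),\dots,\ell_k(x)\}$ for all $x$. Then $f$ is obtained from $\ell_1,\dots,\ell_k$ by taking finitely many pointwise medians.
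\end{lemma}

\begin{proof}
Put $I_x:=\{i\ |\ \ell_i(x)\ge f(x)\}$. We claim that $I_x\cap I_y\ne\emptyset$ for all $x,y\in V$. The segment from $x$ to $-y$ splits into finitely many intervals, on each of which $f$ agrees with a single $\ell_i$. So
\[
\varphi(s):=f((1-s)x-sy)-(1-s)f(x)+sf(y)
\]
is piecewise affine on $[0,1]$, and $\varphi(0)=\varphi(1)=0$ because $f$ is odd. Some piece has nonpositive slope and contains a zero of $\varphi$. Indeed, if the first piece does not qualify, then the piece that arrives at the first positive zero does. The affine extension of this piece is nonnegative at $0$ and nonpositive at $1$. For the corresponding index $i$ this says that $i\in I_x\cap I_y$.

\medskip

\noindent Partition $V$ into sets $V_1,\dots,V_r$ according to the value of $I_x$. For nonempty $J\subset\{1,\dots,r\}$ we construct an iterated median $f_J$ of the $\ell_i$ such that $f_J\ge f$ on $\bigcup_{j\in J}V_j$. If $J$ has at most two elements, one of the $\ell_i$ works by the claim. Otherwise choose distinct $a,b,c\in J$ and define inductively
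\[
f_J:=m\bigl(f_{J\setminus\{a\}},f_{J\setminus\{b\}},f_{J\setminus\{c\}}\bigr)\ .
\]
On each $V_j$ with $j\in J$, at least two of the three arguments dominate $f$, and hence so does $f_J$. For $J=\{1,\dots,r\}$ the function $f_J-f$ is nonnegative and odd, so it is zero.
\end{proof}

\begin{lemma}\label{selection_lem}
Let $X=\{x_1,\dots,x_n\}$ be a metric space and $V:=\{a\in\R^n\ |\ \sum_ia_i=0\}$. There are functions $F_{ij}:V\to\R$, each an iterated median of linear forms with integer coefficients, such that $(F_{ij}(a))$ is an optimal real plan for every $a\in V$.
\end{lemma}

\begin{proof}
For positive weights $w=(w_{ij})_{i<j}$ consider the convex function $c_w(p):=\sum_{i<j}w_{ij}|p_{ij}|$ on real plans. Its one-sided derivative at $p$, in the direction of the unit flow around an oriented cycle, has the form $\sigma\cdot w$. Here $\sigma$ is a nonzero vector with entries in $\{-1,0,1\}$ that depends only on $p$ and the cycle.

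\medskip

\noindent The difference of two plans for $a$ is a circulation. It is therefore a positive combination of cycle flows, each of which agrees with it in sign along its cycle. The one-sided derivative is additive on such combinations. By convexity, $p$ is thus a minimizer if and only if all cycle derivatives are nonnegative, and it is the only minimizer if they are all positive.

\medskip

\noindent Let $d:=(d(x_i,x_j))_{i<j}$. Choose positive weights $w$ that are linearly independent over $\mathbb Q$ and so close to $d$ that $\sigma\cdot d<0$ implies $\sigma\cdot w<0$ for each of the finitely many $\sigma$. For $a\in V$ let $F(a)$ minimize the coercive function $c_w$ among the plans for $a$. Since $\sigma\cdot w$ never vanishes, all cycle derivatives of $c_w$ at $F(a)$ are positive. Hence $F(a)$ is unique, and it also minimizes $c_d$. Uniqueness gives $F(-a)=-F(a)$. The support of $F(a)$ contains no cycle, because the two orientations of such a cycle would have opposite derivatives.

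\medskip

\noindent For each spanning tree $\tau$ on $\{1,\dots,n\}$ there is exactly one plan $F^\tau(a)$ supported in $\tau$. Its entry on an edge is the sum of the $a_i$ on one side of that edge. The finitely many closed sets
\[
V_\tau:=\{a\in V\ |\ c_w(F^\tau(a))\le c_w(F^{\tau'}(a))\text{ for all }\tau'\}
\]
cover $V$, and $F=F^\tau$ on $V_\tau$. So $F$ is continuous, and Lemma~\ref{odd_lem} applies to each $F_{ij}$.
\end{proof}

\noindent We view the elements of \eqref{model} as functions on the disjoint union $(\Omega,\mu)$ of the three measure spaces. They are real-valued on the first two, since $\Z\subset\R$, and $\Z_2$-valued on the third. A balanced chain $R$ then gives, for almost every $\omega\in\Omega$, a balanced chain $R(\omega)$ with coefficients in $\R$ or $\Z_2$.

\begin{proposition}\label{existence_prop}
Every median subgroup $G$ of \eqref{model} has optimal transport plans, and
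\begin{equation}\label{integral}
OT_X(R)=\int_\Omega OT_X(R(\omega))\,d\mu(\omega)\ .
\end{equation}
\end{proposition}

\begin{proof}
The cost of a plan is the integral of its pointwise costs. It therefore suffices to find a plan over $G$ that is optimal almost everywhere. The $\Z_2$-valued component of $g\in G$ is $g\sqcap(-g)$, which lies in $G$. So $G=G'\oplus_1G''$, where $G'$ and $G''$ are median subgroups consisting of real-valued and $\Z_2$-valued functions respectively. We treat them separately.

\medskip

\noindent For $g_1,\dots,g_n\in G'$, put $g_{ij}(\omega):=F_{ij}(g_1(\omega),\dots,g_n(\omega))$. By Lemma~\ref{selection_lem}, this plan has entries in $G'$ and is pointwise optimal.

\medskip

\noindent The group $G''$ is a ring of sets modulo null sets, with $+$ as symmetric difference and $\sqcap$ as intersection. Let $g_1,\dots,g_n\in G''$ have sum zero. For nonempty $J\subset\{1,\dots,n\}$ let $B_J$ be the set where $g_i=1$ exactly for $i\in J$. Then $\mathbf 1_{B_J}\in G''$, and $B_J$ is null unless $J$ has even cardinality. For each such $J$ choose an optimal $\Z_2$-valued plan $p^J$ for $\sum_{i\in J}\curr{x_i}$. Then $g_{ij}:=\sum_Jp^J_{ij}\mathbf 1_{B_J}$ is as required.
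\end{proof}

\subsection{Conclusion of the classification}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is contained in Proposition~\ref{four_prop}.

\medskip

\noindent(3)$\Rightarrow$(4): The completion $\overline G$ is median and contains $G$ as a dense median subgroup. By Lemma~\ref{basic_lem}(2) we have $4\rho(g)=0$, and hence $2\rho(g)=0$, for all $g\in G$. By continuity $2\rho=0$ on $\overline G$. If $g\in\overline G$ and $4g=0$, then $\rho(g)=g$, and so $2g=0$. Thus the summand $L^1(\mu_3;\Z_4)$ of $\overline G$ in Theorem~\ref{median_thm} is trivial. This proves (4) with a dense subgroup.

\medskip

\noindent(4)$\Rightarrow$(1): Optimal plans exist by Proposition~\ref{existence_prop}. Let all nonzero distances in $X$ equal $2$. The groups $\R$ and $\Z_2$ admit plans with \eqref{nbp}: one sends the positive coefficients to the negative ones, respectively pairs off the nonzero coefficients. So \eqref{equilateral} and \eqref{integral} give $OT_X(R)=\sum_i|g_i|$. An optimal plan therefore gives equality in \eqref{equilateral}, which is \eqref{nbp}.
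\end{proof}

\begin{proof}[Proof of Corollary~\ref{special_cor}]
All the groups listed satisfy condition (4) of Theorem~\ref{main_thm}. Conversely, let $G$ be a dense median subgroup of \eqref{model}.

\medskip

\noindent(1): Write $G=G'\oplus_1G''$ as above. The ring of sets $G''$ is finite, so it is the $\ell_1$-sum of the copies of $\Z_2$ generated by its atoms. The real span of $G'$ is finite dimensional and dense in $L^1(\mu_0;\R)\oplus_1L^1(\mu_1;\R)$. Hence this space is finite dimensional, and $G'$ is dense in some $\R^k\times\Z^l$ with a weighted $\ell_1$-norm.

\medskip

\noindent Let $g\in G'$ have a nonzero coordinate $g^{(i)}$. By density there is $h\in G'$ with $h^{(i)}/g^{(i)}>1$ and $h^{(j)}g^{(j)}\le0$ for all $j\ne i$. Then $g\sqcap h\in G'$ is the projection of $g$ to the $i$th axis. Thus $G'$ is the $\ell_1$-sum of its intersections with the axes, and each of these is isometrically isomorphic to a subgroup of $\R$.

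\medskip

\noindent(2): A Banach space is complete and divisible, so $G\cong L^1(\mu_0;\R)$. An additive isometry between real normed spaces is linear.
\end{proof}

\section{Calibrations and proof of Theorem~\ref{calib_thm}}
\noindent We begin with two remarks that hold for every $G$. First, the entries $g_{ij}$ with $i<j<n$ of a plan can be chosen freely, and the remaining entries depend continuously on these and on the $g_i$. Hence $OT_X(R)$ does not change if plans over $\overline G$ are allowed. Moreover $OT_X$ is continuous in $R$, since it is subadditive and at most $\operatorname{diam}(X)\sum_i|g_i|$.

\medskip

\noindent Second, every plan satisfies $\sum_{i\in I}g_i=\sum_{i\in I,\,j\notin I}g_{ij}$ for $I\subset\{1,\dots,n\}$. Inserting this in \eqref{treefill} bounds $\Fill_T(f_\#R)$ by $\sum_{i<j}|g_{ij}|\,d_T(f(x_i),f(x_j))$. For all splittings and maps as in condition (4) we deduce that
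\begin{equation}\label{weak}
\sum_{\alpha}\Fill_{T_\alpha}(f_{\alpha\#}\pi_\alpha R)\le OT_X(R)\ .
\end{equation}

\noindent We also use three known facts.
\begin{itemize}
\item Finite geodesic trees are injective metric spaces: a $1$-Lipschitz map into such a tree has a $1$-Lipschitz extension to any larger metric space.
\item For real coefficients, $OT_X(R)$ is the maximum of $\sum_ig_if(x_i)$ over all $1$-Lipschitz functions $f:X\to\R$ (Kantorovich duality).
\item For coefficients in $\Z_2$, there is a $1$-Lipschitz map $f$ from $X$ to a finite geodesic tree $T$ with $\Fill_T(f_\#R)=OT_X(R)$. This is \cite[Theorem~1.4]{pzmatch}; see also \cite[Proposition~1.11]{PZ}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{calib_thm}]
(1)$\Rightarrow$(2): Add a fifth point at distance $1$ from the four given ones. Sending each $g_i$ to it costs $\sum_i|g_i|$, so $OT_X(R)\le\sum_i|g_i|$. The opposite bound is \eqref{equilateral}.

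\medskip

\noindent(2)$\Rightarrow$(3): By the first remark, condition (2) passes to $\overline G$, which therefore has the four point property. Now apply Proposition~\ref{four_prop} and Theorem~\ref{median_thm}.

\medskip

\noindent(3)$\Rightarrow$(4): Fix $X$. In Kantorovich duality it suffices to use the finitely many vertices of the polytope of $1$-Lipschitz functions with $f(x_1)=0$. For real coefficients and a compact interval $T\supset f(X)$ we have
\[
\sum_ig_if(x_i)=\int_T\ \sum_{i\,:\,f(x_i)>t}g_i\,dt\le\Fill_T(f_\#R)\ .
\]
Also, there are only finitely many $\Z_2$-chains on $X$. So there is a finite list of $1$-Lipschitz maps $f_\alpha:X\to T_\alpha$, $\alpha=1,\dots,r$, such that each balanced chain $Q$ over $\R$ or $\Z_2$ satisfies $\Fill_{T_\alpha}(f_{\alpha\#}Q)=OT_X(Q)$ for some $\alpha$.

\medskip

\noindent Let $R$ be a balanced chain over $G$. Let $\Omega_\alpha$ be the measurable set of those $\omega$ for which $\alpha$ is the first index that works for $R(\omega)$. Restriction to the sets $\Omega_\alpha$ defines an $\ell_1$-splitting of $\overline G$. By \eqref{treefill} and \eqref{integral},
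\[
\sum_\alpha\Fill_{T_\alpha}(f_{\alpha\#}\pi_\alpha R)=\sum_\alpha\int_{\Omega_\alpha}\Fill_{T_\alpha}(f_{\alpha\#}R(\omega))\,d\mu(\omega)=OT_X(R)\ .
\]
In view of \eqref{weak}, this proves (4).

\medskip

\noindent(4)$\Rightarrow$(1): Take a splitting and maps that attain the maximum for $R$ on $X$, and extend the maps to $Y$. Then \eqref{weak}, applied on $Y$, gives $OT_X(R)\le OT_Y(R)$. The opposite inequality holds because a plan on $X$ extends by zero to a plan on $Y$.
\end{proof}

\end{document}
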